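\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\f}{\varphi}

\begin{document}
\title{Branched polymers and random radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polymers, hyperplane arrangement, characteristic polynomial, Cauchy--Binet formula, Tutte polynomial}

\begin{abstract}
We give a short proof of the theorem of M\'esz\'aros and Postnikov \cite{mp} which computes the $q$-volume of the branched polymers of a central hyperplane arrangement from its characteristic polynomial. The proof does not use the Invariance Lemma. Inclusion--exclusion reduces the theorem to the statement that certain overlap probabilities add up to $1$. We verify this by choosing the radii at random and evaluating one Gaussian integral, adapting a device of Brydges and Wright \cite{bw} and Imbrie \cite{im}. The same argument gives the whole Tutte polynomial.
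\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Brydges and Imbrie \cite{bi} discovered that the connected configurations of $n$ labeled nonoverlapping unit disks in the plane, measured by the angles at which the disks touch, have total volume $(n-1)!\,(2\pi)^{n-1}$. Such configurations are called {\bf connected branched polymers}. Kenyon and Winkler \cite{kw} gave an elementary proof for disks of arbitrary radii, and extended the formula to graphs. M\'esz\'aros and Postnikov \cite{mp} extended it to complex hyperplane arrangements, and included disconnected polymers by means of a weight $q$. Their main result is the following.
\medskip

\noindent {\bf Theorem.} {\it For a central arrangement $\A$ of rank $r$ and any choice of radii, the branched polymers of $\A$ have $q$-volume $(-2\pi)^r\chi_\A(-q)$, and the connected ones have volume $(-2\pi)^r\chi_\A(0)$.}
\medskip

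Two proofs appear in \cite{mp}. One shrinks a radius to zero and uses deletion and contraction. The other takes radii of very different sizes and counts sets with no broken circuit. Both depend on the Invariance Lemma, which says that the volume does not change with the radii, and for which \cite{mp} appeals to the method of \cite{kw}. That method follows the boundaries of the strata as the radii move. It puts coordinates on the walls where a cycle of contacts closes up, and uses an identity of differential forms to show that the volumes gained and lost along each wall cancel.

The proof given here does not study the walls or degenerate the radii, and it has no induction. Inclusion--exclusion writes the $q$-volume as a sum over the subsets of $\A$, and we show that this sum agrees term by term with Whitney's formula for $\chi_\A$. Besides basic integration we need only the Cauchy--Binet formula and the density of polynomials in $L^2$ of a cube. The Invariance Lemma comes out as a consequence.

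The closest earlier argument is due to Imbrie \cite{im}, who refers for it to Brydges and Wright \cite{bw}. He proves the forest-root formula of \cite{bi}, an identity for smooth functions of the squared distances between points in the plane. A Laplace transform reduces it to exponentials, for which a determinant cancels a Gaussian integral. The reduction to exponentials and this cancellation are also the mechanism of our Lemma \ref{one}. To get from the forest-root formula to hard disks one must still approximate the hard constraints, remove a cutoff, and extract the connected part of a partition function. We take the transform in the squared radii instead. This removes all three steps, needs no differential forms, and works for every arrangement.

In Section \ref{sec:three} we illustrate the idea with three disks. Section \ref{sec:arr} contains the definitions and the precise statement of the Theorem, and Section \ref{sec:proof} contains the whole proof. In Section \ref{sec:tutte} we count overlaps and obtain the Tutte polynomial.

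\section{Three disks and the braid arrangement}
\label{sec:three}

Take three disks of any sizes. If they are placed so that each touches the other two, their centers form a triangle. Call its angles $\alpha_1,\alpha_2,\alpha_3$. Now attach to disk $j$ the other two disks, in independent uniformly random directions. These two overlap when the angle between the directions is less than $\alpha_j$, which has probability $\alpha_j/\pi$. The connected branched polymers therefore have volume
$$(2\pi)^2\sum_{j=1}^3\Big(1-\frac{\alpha_j}{\pi}\Big)=(2\pi)^2\,(3-1).$$
This agrees with the Theorem for the braid arrangement with hyperplanes $x_j=x_k$, $1\le j<k\le 3$, whose characteristic polynomial on $\C^3/(1,1,1)\C$ is $(t-1)(t-2)$.

The sizes of the disks drop out because the three overlap probabilities add up to $1$. Bernardi \cite[Lemma 2]{be} used this identity to prove Rayleigh's theorem on planar random walks. Lemma \ref{one} below is the same identity for an arbitrary arrangement.

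\section{Polymers of an arrangement and their volume}
\label{sec:arr}

In this section we recall the definitions of \cite{mp} and express them as probabilities.

Let $\A=\{H_1,\ldots,H_N\}$ be a set of distinct hyperplanes in $\C^r$, where $H_j$ is the kernel of a linear form $h_j$. As in \cite{mp}, we assume that $\bigcap_j H_j=\{0\}$. We identify $\A$ with $[N]$. For $S\subset\A$, let $r(S)$ be the dimension of the span of $\{h_k\mid k\in S\}$, and let $\langle S\rangle$ be the set of all $j$ for which $h_j$ lies in this span. The set $S$ is {\bf independent} if $r(S)=|S|$. Write $\I(\A)$ for the collection of independent sets, and $\B(S)$ for the collection of {\bf bases} of $S$, that is, its maximal independent subsets. The {\bf characteristic polynomial} is given by Whitney's formula \cite[Theorem 2.4]{s}:
\begin{equation}\label{whitney}
\chi_\A(t)=\sum_{S\subset\A}(-1)^{|S|}\,t^{\,r-r(S)}.
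\end{equation}

Fix positive {\bf radii} $\RR=(R_1,\ldots,R_N)$. (Zero radii are discussed at the end of Section \ref{sec:proof}.) The {\bf space of branched polymers} is
$$P_\A=\{\x\in\C^r\mid |h_j(\x)|\ge R_j \mbox{ for all } j\}.$$
Its stratum $P_\A^S$ consists of the points at which equality holds precisely for $j\in S$. The strata with $r(S)=r$ make up the {\bf space of connected branched polymers} $CP_\A$.

Only independent sets contribute to the volume. Given $I\in\I(\A)$ and angles $\f=(\f_k)_{k\in I}\in[0,2\pi]^I$, let $\x_I$ be the unique point of $\C^r/\bigcap_{k\in I}H_k$ such that
$$h_k(\x_I)=R_ke^{i\f_k}\quad\mbox{for } k\in I.$$
The forms $h_j$ with $j\in\langle I\rangle$ are defined on this quotient, so we may define the set of {\bf overlaps}
$$O(I)=\{j\in\langle I\rangle\setminus I\mid |h_j(\x_I)|\le R_j\}.$$
Thus $O(I)$ is empty exactly when $\x_I$ lies in the stratum $P^I_{\langle I\rangle}$ of the arrangement $\langle I\rangle$. The {\bf volume} of $P_\A^I$ is defined in \cite{mp} to be $(2\pi)^{r-|I|}$ times the Lebesgue measure of the set of $\f$ for which this happens. From now on the angles are independent and uniformly distributed, so the definition reads
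\begin{equation}\label{vol}
\vol P_\A^I=(2\pi)^r\,\Pr\big(O(I)=\emptyset\big).
\end{equation}
The {\bf $q$-volume} of $P_\A$ and the volume of $CP_\A$ are
$$\vol_q P_\A=\sum_{I\in\I(\A)}q^{r-|I|}\vol P_\A^I,\qquad \vol CP_\A=\sum_{B\in\B(\A)}\vol P_\A^B.$$

\begin{theorem}\label{main} {\rm (\cite[Theorem 1]{mp})} For all positive radii,
\begin{equation}\label{qformula}
\vol_q P_\A=(-2\pi)^r\chi_\A(-q).
\end{equation}
In particular, $\vol CP_\A=(-2\pi)^r\chi_\A(0)$.
\end{theorem}

\section{The proof of Theorem \ref{main}}
\label{sec:proof}

The proof rests on two lemmas about the sums
$$F_S(\RR)=\sum_{B\in\B(S)}\Pr\big(S\setminus B\subset O(B)\big),\qquad S\subset\A.$$

\begin{lemma}\label{cont}
The function $F_S$ is continuous on $(0,\infty)^N$.
\end{lemma}

\begin{proof}
Fix $\RR$, a base $B$ of $S$, and $j\in S\setminus B$. We claim that $|h_j(\x_B)|\ne R_j$ almost surely. Expand $h_j$ in the forms indexed by $B$. The hyperplanes are distinct, so at least two of the coefficients, say $c_k$ and $c_l$, are nonzero. Write $h_j(\x_B)=w+c_kR_ke^{i\f_k}$, where $w$ does not depend on $\f_k$. Since $w$ contains the term $c_lR_le^{i\f_l}$, it is almost surely nonzero. As $\f_k$ varies, $h_j(\x_B)$ then runs over a circle with center $w\neq0$, which meets the circle $|z|=R_j$ at most twice. This proves the claim.

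Hence for almost every $\f$ the indicator of the event $S\setminus B\subset O(B)$, viewed as a function of the radii, is constant near $\RR$. The lemma follows by bounded convergence.
\end{proof}

\begin{lemma}\label{one} {\rm (Overlap Lemma)}
$F_S(\RR)=1$ for all $S\subset\A$ and all positive radii.
\end{lemma}

\begin{proof}
The case $S=\emptyset$ is trivial. Otherwise let $m=r(S)$, identify the quotient $\C^r/\bigcap_{j\in S}H_j$ with $\C^m$, and regard the forms $h_j$, $j\in S$, as row vectors. All the points $\x_B$, $B\in\B(S)$, lie in this space. Fix positive integers $a_1,\ldots,a_N$. Let $M$ be the matrix with rows $\sqrt{a_j}\,h_j$, $j\in S$, and let $M_B$ be its submatrix with rows in $B$.

Choose the radii at random, independently of each other and of the angles, with
$$\Pr(R_j\ge\rho)=e^{-a_j\rho^2}\quad\mbox{for }\rho\ge0.$$
Polar coordinates show that $\sqrt{a_k}\,R_ke^{i\f_k}$ has density $\pi^{-1}e^{-|z|^2}$ on $\C$. So for $B\in\B(S)$ the vector $M_B\x_B$ has density $\pi^{-m}e^{-\|\z\|^2}$ on $\C^m$. As a real linear map $M_B$ has determinant $|\det M_B|^2$, and therefore $\x_B$ has density
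$$|\det M_B|^2\,\pi^{-m}\prod_{k\in B}e^{-a_k|h_k(\x)|^2}.$$
The radii $R_j$ with $j\in S\setminus B$ are independent of $\x_B$. Given $\x_B=\x$, the event $S\setminus B\subset O(B)$ thus has probability
$$\prod_{j\in S\setminus B}e^{-a_j|h_j(\x)|^2}.$$
The two products combine to $e^{-\|M\x\|^2}$, which is the same for every $B$. Integrating over $\x$ and summing over $B$, we get
\begin{equation}\label{mean}
\E\,F_S(\RR)=\Big(\sum_{B\in\B(S)}|\det M_B|^2\Big)\Big(\pi^{-m}\int_{\C^m}e^{-\|M\x\|^2}\,d\x\Big)=1.
\end{equation}
Indeed, the first factor is $\det(M^*M)$ by the Cauchy--Binet formula. The second is $1/\det(M^*M)$, as one sees by diagonalizing the positive definite matrix $M^*M$ in an orthonormal basis.

It remains to remove the average. The variable $u_j=e^{-R_j^2}$ has density $a_ju_j^{a_j-1}$ on $(0,1)$. Write $F_S-1$ as a function $g$ of $u_1,\ldots,u_N$. Then \eqref{mean} says that
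$$\int_{(0,1)^N}g\cdot u_1^{a_1-1}\cdots u_N^{a_N-1}\,du_1\cdots du_N=0$$
for all positive integers $a_1,\ldots,a_N$. So the bounded function $g$ is orthogonal to all polynomials, and these are dense in $L^2((0,1)^N)$. Hence $g=0$ almost everywhere, and by Lemma \ref{cont} everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The radii are now fixed again. By inclusion--exclusion, for every independent set $I$,
\begin{equation}\label{ie}
\Pr\big(O(I)=\emptyset\big)=\sum_{S\,:\,I\subset S\subset\langle I\rangle}(-1)^{|S|-|I|}\Pr\big(S\setminus I\subset O(I)\big).
\end{equation}
The condition $I\subset S\subset\langle I\rangle$ says precisely that $I$ is a base of $S$, and then $|I|=r(S)$. Multiply \eqref{ie} by $(2\pi)^rq^{r-|I|}$, sum over $I$, and collect the terms with the same $S$. By \eqref{vol} the result is
$$\vol_q P_\A=(2\pi)^r\sum_{S\subset\A}(-1)^{|S|-r(S)}q^{r-r(S)}F_S(\RR).$$
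By Lemma \ref{one} and \eqref{whitney}, this equals
$$(-2\pi)^r\sum_{S\subset\A}(-1)^{|S|}(-q)^{r-r(S)}=(-2\pi)^r\chi_\A(-q).$$
The constant term of $\vol_q P_\A$ is $\vol CP_\A$, which gives the second statement.
\end{proof}

\begin{remark}
The spaces $P_\A$ are introduced in \cite{mp} for nonnegative radii. When $R_k=0$, however, a polymer does not determine the angle $\f_k$, so the definition of volume requires positive radii; compare the statement of the theorem in \cite{h}. One may still adopt \eqref{vol} as a definition for all $\RR\in[0,\infty)^N$. Then \eqref{qformula} holds at every $\RR$ for which the ties $|h_j(\x_I)|=R_j$, $j\in\langle I\rangle\setminus I$, have probability zero, because the last step of Lemma \ref{cont} shows that each $F_S$ is continuous there. Some such condition is needed: if all radii vanish and $N>r$, then \eqref{vol} gives volume $0$ for every base of $\A$.
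\end{remark}

\begin{remark}
Lemma \ref{one} also has a classical relative in complex analysis. If the faces of the analytic polyhedron $\{\x\in\C^m\mid |h_j(\x)|<R_j,\ j\in S\}$ are in general position, the lemma can be read as the Bergman--Weil integral formula \cite{w} for the constant function $1$, evaluated at the origin. We have not used that formula.
\end{remark}

\section{Overlaps and the Tutte polynomial}
\label{sec:tutte}

In this section we weight the overlaps instead of forbidding them. The {\bf Tutte polynomial} of $\A$ is
$$T_\A(x,y)=\sum_{S\subset\A}(x-1)^{r-r(S)}(y-1)^{|S|-r(S)}.$$

\begin{proposition}\label{tutte}
For all positive radii, with expectation taken over the angles,
$$\sum_{I\in\I(\A)}q^{r-|I|}\;\E\,y^{|O(I)|}=T_\A(1+q,y).$$
\end{proposition}

\begin{proof}
We have $y^{|O(I)|}=\sum_{J\subset O(I)}(y-1)^{|J|}$. So $\E\,y^{|O(I)|}$ is the right hand side of \eqref{ie} with $y-1$ in place of $-1$. Collect terms as in the proof of Theorem \ref{main} and apply Lemma \ref{one}.
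\end{proof}

Theorem \ref{main} is the case $y=0$. Comparing coefficients, we see that for all $s$ and $d$ the sum of $\Pr(|O(I)|=d)$ over the independent sets of size $s$ does not depend on the radii. For $d=0$ this is the Invariance Lemma \cite[Lemma 2]{mp}.

\begin{example}
The arrangement of Section \ref{sec:three} has $T_\A(1,y)=2+y$. Chains of three touching disks thus have volume $2(2\pi)^2$ when the end disks are disjoint, and volume $(2\pi)^2$ when they overlap, as we found there.
\end{example}

\end{document}
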